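# An area law for granular ratcheting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a frictional packing under small cyclic loads ratchets and when it has an elastic regime. For any nondegenerate packing in the standard discrete model, we prove that the total slip is at most a constant times the sum of the load amplitude and the area swept by the load vector, whatever the number of cycles. Quasi-static uniaxial loading sweeps no area. It therefore leads to shakedown below a positive threshold, even when contacts slide. Out-of-phase loads and viscous lag do sweep area, and the ratchet then has no threshold. Under explicit stability conditions we derive its rate, which is quadratic in the amplitude, and its sequence of linear regimes.

---

A ratchet converts a back-and-forth drive into steady progress. In the granular layers beneath roads and railways, this progress is a permanent deformation that grows with each passing vehicle [1]. A basic question is whether it stops when the load is small enough.

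Classical plasticity answers such questions with shakedown theorems, and networks of elastoplastic springs are well understood [2]. Coulomb friction is harder, because the flow rule is not associated. Melan's theorem fails when slip changes the normal forces [3], and a safe amplitude has been worked out in detail for two linearly coupled contacts [4]. For a general packing, a single load increment is a linear complementarity problem [5], but this does not control the sum of infinitely many increments.

Our starting point is the simulation of polygonal packings by Alonso-Marroquín and Herrmann [6]. They found successive regimes of linear strain accumulation, down to amplitudes of $10^{-3}$ times the pressure, and concluded that slip-stick contacts exclude an elastic regime. Shakedown was later seen in other simulations [7]. McNamara, García-Rojo and Herrmann [8] traced the ratchet to the tangential spring, which changes by an amount proportional to the area of a loop of relative motion. They argued that sliding contacts suffice to open such loops, and they removed the ratchet numerically with a path-independent spring. Whether a regime without accumulation exists was still described as unclear in Ref. [9].

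Here we settle this question for finite nondegenerate packings. The path dependence is the mechanism of Ref. [8]. The new results are a bound on slip that is uniform in the number of cycles, the threshold that follows from it, and a rate law that includes sliding contacts, viscosity and inertia.

We consider plane grains with soft contacts, as in Refs. [6,10], with rattlers removed. The vector $q$ collects the coordinates of the grains and movable walls. Contact $c$ carries a normal force $f_c(q)$ and a tangential force $k_ts_c$. While it sticks, its spring changes by the relative tangential displacement, $ds_c=\alpha_c(q)\,dq$. The state $x=(q,s)$ obeys

$$m\ddot q+\Gamma(q)\dot q+R(x)=F_{\rm ext}(t). \tag{1}$$

Here $m$ and $\Gamma$ are the mass and viscosity matrices, and $-R$ is the force due to the contact springs and the constant part of the load. The motion is *quasi-static* if the first two terms are dropped.

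An equilibrium $x_*$, with $R(x_*)=0$, is called *regular* if three conditions hold:

- Every contact has $f_c>0$.
- Near $x_*$ no new contact forms and the functions above are smooth. For polygons, this holds if no vertex lies exactly on an edge of another grain.
- The sticking stiffness $K=\partial_qR+(\partial_sR)\alpha$ is invertible.

Let $I$ be the set of contacts at the Coulomb limit in $x_*$. Near $x_*$ only these can slide, each in a fixed direction $\sigma_c=\pm1$. Their accumulated slips $\xi_c$ and friction margins $y_c=\mu f_c-\sigma_ck_ts_c$ satisfy

$$ds=\alpha\,dq-\sigma\,d\xi,\qquad y_c\ge0,\quad d\xi_c\ge0,\quad y_c\,d\xi_c=0, \tag{2}$$

where $\sigma\xi$ has entries $\sigma_c\xi_c$ on $I$ and zero elsewhere. A *motion* is any absolutely continuous solution with $\xi(0)=0$. We do not assume uniqueness.

Define the effective load $\lambda=R(x)=F_{\rm ext}-m\ddot q-\Gamma\dot q$. In quasi-static motion it is the applied load. Differentiating $\lambda=R(x)$ and using Eq. (2), we find for every motion

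$$dx=A(x)\,d\lambda-T(x)\,\sigma\,d\xi. \tag{3}$$

The matrix $(A,T)$ is the inverse of the map $dx\mapsto(dR,\;ds-\alpha\,dq)$. Explicitly,

$$A=(K^{-1},\ \alpha K^{-1}),\qquad Tp=(-K^{-1}\partial_sR\,p,\ \ p-\alpha K^{-1}\partial_sR\,p).$$

Thus $Tp$ is the elastic response to misfits $p$ inserted in the tangential springs.

The matrix $M=-\nabla y\,T\sigma$ gives the change of the margins per unit slip at constant load. A *neutral mode* is a nonzero vector $v\ge0$ with $v_c(Mv)_c=0$ for all $c$. It is a pattern of slip that keeps every sliding contact at its limit with no change of load. There is none if the principal minors of $M$ are nonzero.

The path dependence of a spring is measured by the antisymmetric form

$$\kappa_c(u,u')=\sum_{i,j}(\partial_i\alpha_{cj}-\partial_j\alpha_{ci})\,u_iu'_j.$$

It has a simple value when a vertex penetrates an edge to depth $\delta$. In the frame of the edge, let the other grain have center $(X,Y)$ and angle $\theta$. On the contact line, $\alpha\,dq=dX+Y\,d\theta$, and $Y+\delta$ depends on $\theta$ alone. Hence $\kappa=-d\delta\wedge d\theta$, and a closed loop leaves the misfit $-\oint\delta\,d\theta$. This is the polygonal version of the formula for disks in Ref. [8].

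Two quantities summarize a load history:

$$\mathcal A(t)=\tfrac12\int_0^t|\lambda|\,|d\lambda_\perp|,\qquad p(t)=\tfrac12\int_0^t\kappa(K^{-1}\lambda,\,K^{-1}d\lambda). \tag{4}$$

Here $d\lambda_\perp$ is the part of $d\lambda$ orthogonal to $\lambda$, so $\mathcal A$ is the unsigned area swept by the load vector.

Motions start from an equilibrium $x_0$ with $y(x_0)\ge0$ and $|x_0-x_*|\le r_0$. Coefficients without an argument are evaluated at $x_0$, and starred ones at $x_*$. The constants $C$, and those implied by $O(\cdot)$, do not depend on $x_0$, the amplitude or the time.

**Theorem 1.** *Let $x_*$ be regular and have no neutral mode. There is $r_0>0$ such that every motion with $|\lambda|\le\varepsilon$ and $\varepsilon+\mathcal A\le r_0$ satisfies*

$$|\xi|+|x-x_0|\le C(\varepsilon+\mathcal A), \tag{5}$$

$$x-x_0=T(p-\sigma\xi)+O(\varepsilon+\mathcal A^2). \tag{6}$$

*If $\kappa$ vanishes near $x_*$, then $\mathcal A$ can be omitted from both the hypothesis and the estimates.*

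The proof rests on an estimate for linear problems. It is known in queueing theory as the oscillation inequality, where it is proved for the narrower class of completely-S matrices [11].

**Lemma.** *Let $M$ have no neutral mode. Suppose that $y=y^0+b+M\xi$, where $y^0\ge0$ is constant, $b$ and $\xi$ are continuous, $\xi(0)=0$, and $y,\xi$ obey the last three conditions in Eq. (2). Then $|\xi(t)|\le C\max_{[0,t]}|b|$, with $C$ depending only on $M$.*

*Proof.* Otherwise, after rescaling, there are solutions with total slip $\sum_c\xi^n_c=1$ and $\max|b^n|\le1/n$. Parametrize each by its total slip, which runs over $[0,1]$. The curves $\xi^n$ are then uniformly Lipschitz. Along a subsequence they converge uniformly, and each $y_c^{0,n}$ converges in $[0,\infty]$.

If $y_c^{0,n}\to\infty$, contact $c$ does not slide for large $n$. For the other contacts, the limit $Y_c=y_c^0+(M\xi)_c$ satisfies $Y_c\ge0$ and $\int Y_c\,d\xi_c=0$. At almost every parameter value, $\xi_c'>0$ therefore implies that $Y_c$ is at its minimum, so that $(M\xi')_c=0$. Since $\sum_c\xi'_c=1$, the vector $\xi'$ is a neutral mode, a contradiction. ∎

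The hypothesis is also necessary. A neutral mode gives the solution $\xi=tv$ with $b=0$, if $y^0$ is zero on the support of $v$ and large elsewhere.

*Proof of Theorem 1.* Let $\Phi(z,\lambda)$ be the time-one flow of the vector field $A\lambda$, starting from $z$. Define $z(t)$ by $x=\Phi(z,\lambda)$. This is the state that would remain after unloading along a straight line with slip forbidden. We have $z(0)=x_0$ and $x=z+O(\varepsilon)$. Equation (3) becomes

$$dz=U\,d\lambda-\Phi_z^{-1}T(x)\sigma\,d\xi,\qquad U=\Phi_z^{-1}\,[A(x)-\Phi_\lambda], \tag{7}$$

where the subscripts denote derivatives.

Differentiating $\Phi(z,t\lambda)$ at $t=1$ gives $\Phi_\lambda\lambda=A(x)\lambda$. Hence $U\lambda=0$ exactly. With $A_j$ the columns of $A$, the expansion

$$\Phi=z+\sum_j\lambda_jA_j+\tfrac12\sum_{i,j}\lambda_i\lambda_j(A_i\cdot\nabla)A_j+O(|\lambda|^3)$$

gives $Ue_j=\frac12\sum_i\lambda_i[A_i,A_j](z)+O(|\lambda|^2)$. A Lie bracket drift of this kind is familiar from averaging theory and from swimming at low Reynolds number [12].

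On each $A_j$ the form $dR$ is constant and the form $ds-\alpha\,dq$ vanishes. Cartan's formula therefore gives $[A_i,A_j]=T\kappa(K^{-1}e_i,K^{-1}e_j)$. Both $U$ and its leading term annihilate $\lambda$, so only $d\lambda_\perp$ contributes:

$$|U\,d\lambda|\le C\,d\mathcal A,\qquad |U\,d\lambda-T\,dp|\le C(\varepsilon+|z-x_0|)\,d\mathcal A. \tag{8}$$

Take $r>r_0$ small and follow the motion as long as $|x-x_*|\le r$. Equations (7) and (8) give

$$z-x_0=-T_*\sigma\xi+O(\mathcal A+r|\xi|).$$

Expanding the margins, we obtain

$$y=y(x_0)+M_*\xi+O(\varepsilon+\mathcal A+r|\xi|).$$

The Lemma yields $|\xi|\le C(\varepsilon+\mathcal A)+Cr|\xi|$, with $C$ independent of $r$. Fixing $r$ with $Cr\le1/2$ proves Eq. (5) inside the ball. If $r_0$ is small enough, Eq. (5) prevents the motion from ever leaving that ball.

Now integrate Eq. (7) again, using Eq. (5) and the second estimate in Eq. (8). This gives $z-x_0=T(p-\sigma\xi)+O((\varepsilon+\mathcal A)^2)$, and Eq. (6) follows.

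Finally, if $\kappa\equiv0$, then locally $\alpha=\nabla G$ for some $G(q)$. In the coordinates $(R,\,s-G)$, the map $\Phi$ is a translation of $R$ by $\lambda$. Hence $U\equiv0$ and the terms in $\mathcal A$ never arise. ∎

Consider now a quasi-static load of fixed direction, such as the uniaxial cycles of Ref. [6]. Then $\mathcal A=0$, and the slip summed over *all* cycles is at most $C\varepsilon$. By Eq. (7), $z(t)$ converges to a limit $z_\infty$, and the motion approaches the reversible curve $\Phi(z_\infty,\lambda)$. The packing thus shakes down at every amplitude below $r_0$, however many contacts are at the Coulomb limit. For the path-independent spring of Ref. [8], the same holds for every small load path.

The theorem concerns motions without jumps. Such quasi-static motions exist for Lipschitz loads if $M_*$ is also completely-S. This means that each principal submatrix maps some nonnegative vector to a positive one, which is true, for example, when all principal minors are positive. The condition is open, and under it the linear problem of the Lemma has a solution for every continuous $b$ with $b(0)=0$ [11].

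To construct a motion, freeze $A$, $T$ and $\nabla y$ on time steps of length $\Delta t$ and solve the linear problem on each step. The Lemma, applied to subintervals, makes these approximations uniformly Lipschitz. Its constant is uniform near $M_*$, since $(M-M_*)\xi$ can be absorbed in $b$. The errors in the margins add up to $O(\Delta t)$, so a subsequence converges to a local solution. Equation (5) then allows this solution to be continued.

We turn to loads that do sweep area. Let $F_{\rm ext}=\varepsilon F(t)$, with $F$ continuously differentiable and of period $t_0$. Constants may now depend on $F$. Let $u(t)$ be the periodic solution of $m\ddot u+\Gamma\dot u+Ku=F$, with $m=\Gamma=0$ in the quasi-static case. After $N=t/t_0$ cycles, put

$$\tau=\varepsilon^2N,\qquad a=\tfrac12\oint\kappa(u,du),\qquad g=\nabla y\,Ta. \tag{9}$$

When inertia is kept we need a stability condition. Write $V=\dot q$ and $w=(V,\dot V)$. The unforced equations, differentiated in time and linearized at $x_*$, are

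$$m\ddot V+\Gamma_*\dot V+K_*V=(\partial_sR)_*\sigma\dot\xi,\qquad \dot y=L_*V+k_t\dot\xi, \tag{10}$$

where $L=\partial_qy+(\partial_sy)\alpha$ and $y,\xi$ obey the last three conditions in Eq. (2). We call $x_*$ *dynamically stable* if the oscillations with $\xi\equiv0$ decay, and if every solution, with any initial margins, has $|\xi(t)|\le C|w(0)|$. In words, a small kick causes proportionally small slip.

The second requirement is empty if $I$ is empty, and otherwise it has a simple sufficient test. Let $\mathcal M(t)$ be the linear response of the margins to a unit step of slip, so that $\mathcal M(0)=k_t\mathbb 1$ and $\mathcal M(\infty)=M_*$. It suffices that

$$\inf_t\mathcal M_{cc}>\sum_{d\ne c}\sup_t|\mathcal M_{cd}|\quad\text{for all }c\in I.$$

Indeed, $y=y(0)+O(|w(0)|)+\int\mathcal M(t-t')\,d\xi(t')$. Evaluating $y_c=0$ for the contact with the largest slip, at the last instant when it slid, gives the bound.

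**Theorem 2.** *Let $x_*$ be regular and have no neutral mode. Suppose that either the motion is quasi-static with $F(0)=0$, or it starts from rest and $x_*$ is dynamically stable. For small $r_0$ and $\varepsilon$, and for $\tau$ up to some $\tau_0>0$ independent of $\varepsilon$,*

$$x-x_0=T(\tau a-\sigma\xi)+O(\varepsilon+\tau^2). \tag{11}$$

*(i) If $a_*\neq0$, then $|x-x_0|+|\xi|\ge\tau/C-C\varepsilon$. Thus the packing undergoes a finite permanent change however small the amplitude.*

*(ii) If $M_{cc}>\sum_{d\ne c}|M_{cd}|$ at $x_*$ for all $c$, then $\xi=\Xi(\tau)+O(\varepsilon+\tau^2)$, where $\Xi$ is the unique solution of*

$$Y=y(x_0)+\tau g+M\Xi\ge0,\qquad d\Xi\ge0,\qquad Y_c\,d\Xi_c=0,\qquad\Xi(0)=0. \tag{12}$$

*From any instant on, $\Xi$ grows at a constant rate $v$ until a further contact reaches its limit. On the set $J$ of contacts with $Y_c=0$, this rate is the unique solution of*

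$$v\ge0,\qquad g+Mv\ge0,\qquad v_c(g+Mv)_c=0, \tag{13}$$

*and it vanishes outside $J$.*

*Proof.* In the quasi-static case, $\mathcal A=O(\tau+\varepsilon^2)$ and $p=\tau a+O(\varepsilon^2)$, so Eq. (11) follows from Eq. (6).

In the dynamic case, $\dot y_c=0$ almost everywhere during slip, so $|\dot\xi|\le C|V|$. Differentiating Eq. (1) then shows that the motion obeys Eq. (10), with the forcing $\varepsilon\dot F$ added and with errors $O((|x-x_*|+|w|)|w|)$.

We first claim that $|w|\le C\varepsilon$ for small $\varepsilon$, as long as $x$ stays in a small fixed ball around $x_*$. If not, there are motions with $\varepsilon_n\le n^{-2}$ that stay within $1/n$ of $x_*$ until a first time $t_n$ at which $|w|=n\varepsilon_n$. Since $|\dot w|\le C(|w|+\varepsilon)$, we have $t_n\to\infty$. Divide $w,y,\xi$ by $n\varepsilon_n$ and shift $t_n$ to zero. The forcing and the errors are then $O(1/n)$.

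By the Arzelà–Ascoli theorem, a subsequence converges to a solution of Eq. (10) on $(-\infty,0]$ with $|w|\le1=|w(0)|$. As in the Lemma, contacts whose rescaled margins diverge do not slide. Dynamic stability makes the total slip of this solution finite. Since free oscillations decay, it follows that $w\to0$ as $t\to-\infty$. Applying stability from ever earlier times shows that there is no slip at all. Then $w\equiv0$, a contradiction.

Consequently $\lambda$ and $\dot\lambda$ are $O(\varepsilon)$, and $\mathcal A=O(\tau)$. Theorem 1 gives $|\xi|+|x-x_0|=O(\varepsilon+\tau)$, which keeps $x$ in the ball for $\tau\le\tau_0$.

It remains to evaluate $p$. Freeze the coefficients at $x_0$, where free oscillations still decay exponentially. The initial mismatch, the slip and the nonlinear errors act as sources, and variation of constants gives

$$\int_0^t|w-\varepsilon(\dot u,\ddot u)|\,dt'\le CE,\qquad E=(\varepsilon+\tau)(1+\varepsilon t).$$

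Put $\lambda_0=\varepsilon Ku$. We have $\lambda=\varepsilon F-m\dot V-\Gamma(q)V$ and $\dot\lambda=K(x)V-\partial_sR(x)\,\sigma\dot\xi$. Hence the integrals of $|\lambda-\lambda_0|$ and $|\dot\lambda-\dot\lambda_0|$ are also $O(E)$. Replacing $\lambda$ by $\lambda_0$ in Eq. (4) therefore changes $p$ by $O(\varepsilon E)=O((\varepsilon+\tau)^2)$. So $p=\tau a+O((\varepsilon+\tau)^2)$, and Eq. (11) follows from Eq. (6).

Since $T$ is injective, Eq. (11) gives $\tau|a|\le C(|x-x_0|+|\xi|+\varepsilon+\tau^2)$. For small $\tau_0$ this proves (i).

For (ii) we use the contraction argument of Harrison and Reiman [13]. By Eq. (11),

$$y=y(x_0)+\tau g+M\xi+e,\qquad e=O(\varepsilon+\tau^2). \tag{14}$$

Each contact then satisfies the one-dimensional reflection formula

$$M_{cc}\,\xi_c(t)=\max_{t'\le t}\Big[-y_c(x_0)-\tau g_c-e_c-\sum_{d\ne c}M_{cd}\,\xi_d\Big]^+,$$

with the bracket evaluated at $t'$. Diagonal dominance makes this a contraction in the maximum norm. Its fixed point for $e=0$ is $\Xi$, and $|\xi-\Xi|\le C\max|e|$.

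Likewise, Eq. (13) is the fixed-point equation of the contraction $v_c\mapsto[-g_c-\sum_{d\neq c}M_{cd}v_d]^+/M_{cc}$ on $J$. Continuing $\Xi$ linearly with this rate solves Eq. (12) until another margin vanishes. By uniqueness, this continuation is the solution. ∎

Part of (ii) survives without diagonal dominance. Take $x_0=x_*$ and let $\varepsilon\to0$ on a scale $\varepsilon\ll\tau\ll1$. The Lemma, applied to Eq. (14) on subintervals, shows that the rescaled slips have Lipschitz limits along subsequences. These limits solve Eq. (12). Almost everywhere, their rate satisfies $(g+Mv)_c=0$ on its support. If the principal minors of $M$ are nonzero, at most $2^{|I|}$ rates are therefore possible.

Theorem 2 yields successive linear regimes like those reported in Ref. [6]. Over $1/\varepsilon\ll N\ll1/\varepsilon^2$ cycles, the displacement per cycle within a regime is, to leading order,

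$$\frac{\Delta q}{\Delta N}=-\varepsilon^2K^{-1}\partial_sR\,(a-\sigma v). \tag{15}$$

The sticking response fixes the source $a$, and the sliding contacts respond to it through Eq. (13). For two quasi-static wall loads with phase shift $\phi$, Eq. (9) gives $a\propto\sin\phi$, as measured without sliding in Ref. [8].

A single load $F=F_1\cos\omega t$ also drives a ratchet, because viscosity makes the components of the response lag by different amounts. With $\hat u=(K+i\omega\Gamma-\omega^2m)^{-1}F_1$, we find

$$a=\pi\,\kappa(\operatorname{Im}\hat u,\operatorname{Re}\hat u)=\pi\omega\,\kappa\big(K^{-1}F_1,\;K^{-1}\Gamma K^{-1}F_1\big)+O(\omega^3). \tag{16}$$

This is a rational function of $\omega$. Unless it vanishes identically, there is no elastic regime at any frequency outside a finite set. The coefficient of $\varepsilon^2$ nevertheless tends to zero with $\omega$, in agreement with Theorem 1.

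One polygon shows that $a$ need not vanish. Squeeze a rhombus between two fixed parallel walls a distance $2h$ apart, with one diagonal across the channel. Let $X$ run along the channel and $Y$ across it, measured from the midline. The two springs obey $ds_{1,2}=dX+(Y\pm h)\,d\theta$. Apply a transverse force $\varepsilon\cos\omega t$ with lever arm $\ell$.

By the two mirror symmetries, the linearized equations for $X$, $Y$ and $\theta$ decouple. Let $k$ be the incremental normal stiffness, $\eta$ the contact viscosity, and $m_Y,m_\theta$ the mass and moment of inertia. The dynamic stiffnesses are

$$D_Y=2k-\omega^2m_Y+2i\omega\eta,\qquad D_\theta=K_\theta-\omega^2m_\theta+2i\omega\eta h^2,$$

where $K_\theta=2k_th^2+O(f_ch)$ is positive for stiff grains.

The position $X$ itself does not enter the forces. The velocities, $Y$, $\theta$ and $s_1+s_2$ therefore form a closed system with an exponentially stable equilibrium. For small $\varepsilon$ this system has an attracting periodic orbit, on which the grain advances in every cycle by

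$$\Delta X=-\oint Y\,d\theta=-\pi\varepsilon^2\ell\,\frac{\operatorname{Im}(\bar D_YD_\theta)}{|D_YD_\theta|^2}+O(\varepsilon^3). \tag{17}$$

For slow loading and stiff grains, the leading term is $-\pi\varepsilon^2\ell\eta\omega(k-k_t)/(2kk_th)^2$. When $k\ne k_t$, this ratchet runs forever, at every small amplitude, under a single load and without any slip.

Theorem 1 also clarifies the role of the two kinds of sliding contact seen in Ref. [6]. Contacts that slide in one direction and then stick cannot sustain a small-amplitude ratchet by themselves. A weak contact that opens, or slides in both directions, is different. If the remaining network meets our hypotheses, such a contact can be removed and the variation of its force counted in $\lambda$. Its hysteresis can then sweep area even under a quasi-static uniaxial load. The contact responsible for the sixteen-disk ratchet of Ref. [8] is of this kind, since it reaches both sides of the Coulomb cone.

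These results bear on continuum descriptions such as hypoplasticity [14], which assume irreversible deformation under any load. A finite regular packing without neutral modes accumulates no strain at first order in the amplitude, beyond a bounded transient. Internal variables describing the sliding contacts were called for in Ref. [6]. At small amplitude they can be taken to be the margins $Y$, with Eq. (12) as their evolution law and Eq. (15) as their link to strain.

In summary, slip under small loads is controlled by the area that the effective load sweeps. Quasi-static uniaxial cycles have an elastic regime, while cycles with $a\ne0$ do not. The proof of Eq. (5) uses only the smoothness of the margins and of the coefficients in Eq. (3), so that bound also holds for smooth incremental contact laws in three dimensions.

Several questions remain. Our constants depend on the packing. In particular, the threshold is limited by the weakest contact and may vanish as the sample grows, and we have not determined whether the amplitudes of Ref. [6] lay below it. Abrupt rearrangements are not covered. Finally, the drift comes from the path dependence of the contact law, so its size in real soils must be measured. Simulations can test the theory directly: for slow uniaxial loading at small enough amplitude, Eq. (16) predicts that doubling the period halves the ratchet rate.
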